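# A Note on Fractional KdV Hierarchies with Arbitrary Indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathrm{KdV}^m_n$ equations are the $n$–GD equations written with the time $t_m$ as space variable. Their description as evolution equations has been confined to coprime $m$ and $n$. We treat all pairs. If $d=\gcd(m,n)$, the flows $t_j$ with $d\mid j$ form a Hamiltonian hierarchy on $m(n-d)$ free polynomial fields, and the remaining variables follow by quadratures. This is optimal: no choice of dependent variables gives fewer fields, and none closes a flow with $d\nmid j$ on finitely many fields. The last two statements are proved for every simple Lie algebra. The case of $\mathrm{KdV}^2_4$ is written out.

## 1. Introduction

Fractional KdV hierarchies entered the theory of integrable systems together with the algebras $\mathcal W_n^{(m)}$ of two-dimensional field theory [3]. They can be produced in two ways. One applies the generalized Drinfel'd–Sokolov (DS) construction [6, 7] to the $m$-th power $\Lambda$ of the cyclic element of $\mathfrak{sl}_n$. The other takes $t_m$ as space variable in the $n$–GD (Gel'fand–Dickey) hierarchy [4, 5].

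Casati, Falqui, Magri and Pedroni [1] made the second procedure precise by defining the $\mathrm{KdV}^m_n$ equations as reductions of their central system. They showed that $\mathrm{KdV}^2_3$ is a hierarchy on four fields with a zero-curvature representation, and conjectured that the two constructions agree for coprime $m,n$. The sequel [2] is devoted to the bihamiltonian approach.

When $d=\gcd(m,n)>1$, both routes meet an obstacle. Depireux and Mathieu [5, §5.2] found that the exchange fails for $(m,n)=(2,4)$. They expected this to be general, but had no proof. The DS gauge fixing requires $\operatorname{ad}\Lambda$ to be injective on the gauge algebra [8, (2.6)], whereas here it has a kernel of dimension $d(d-1)/2$. A footnote in [8] asserts, without proof, that flows outside the centre of the centralizer of $\Lambda$ are not polynomial. The geometric description of generalized DS hierarchies by Ben-Zvi and Frenkel [10] also assumes a regular element.

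The aim of this paper is to describe $\mathrm{KdV}^m_n$ for all $m$ with $n\nmid m$. (If $n\mid m$, the flow $t_m$ is trivial.) We prove the following.

1. There are $m(n-d)$ free polynomial fields on which every flow $t_j$ with $d\mid j$ is a local evolution equation with a zero-curvature representation. All other variables are iterated integrals (Theorem 3.3).
2. These equations are Hamiltonian (Theorem 6.1).
3. Let $j\neq m$ and $n\nmid j$. If finitely many nonconstant rational functions on the phase space obey a closed evolution system in $t_j$, then $d\mid j$, and there are at least $m(n-d)$ of them (Corollary 5.3). This comes from a theorem valid for every simple Lie algebra (Theorem 5.2).

Statement 3, for $j=1$, proves the expectation of [5] for all non-coprime pairs. For completeness we also check that the case $d=1$ gives the identification conjectured in [1].

Our tool is the action of the loop algebra on a big cell, which we take from Feigin and Frenkel [9]. The coprime case is close to [9, 10], and the Faà di Bruno bases are adapted from [1]. The new ingredients are a subgroup of the centralizer of $\Lambda$ which replaces the missing gauge fixing, and the rigidity argument of Section 5.

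Section 2 fixes the setting, Section 3 constructs the local fields, and Section 4 contains the examples. Section 5 proves optimality, and Section 6 deals with the Hamiltonian structure.

## 2. The Central System and the Loop Algebra

Let $\mathcal L=\mathbb C((z^{-1}))$ and $\mathcal L_i=z^i\mathbb C[[z^{-1}]]$. A point of the central system is a complement $\mathcal H_+$ of $\mathcal L_{-1}$ containing $1$. It is spanned by the currents
$$H^{(0)}=1,\qquad H^{(k)}=z^k+\sum_{l\ge1}H^k_lz^{-l}.$$
The commuting vector fields $X_j$ are characterized by $(X_j+H^{(j)})\mathcal H_+\subset\mathcal H_+$. The invariant submanifold $\mathcal S_n$ is defined by $z^n\mathcal H_+\subset\mathcal H_+$, and has coordinates $H^a_l$, $0<a<n$, of weight $a+l$ [1, §3]. Algebraically, the $\mathrm{KdV}^m_n$ equations are the derivations $X_j$ of $\mathbb C[\mathcal S_n]$, regarded as a differential ring with $\partial=X_m$.

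### 2.1 The action on the big cell

Let $\mathfrak g$ be a simple Lie algebra or $\mathfrak{gl}_n$, and let $\hat{\mathfrak g}=\mathfrak g((\lambda^{-1}))$. We grade $\hat{\mathfrak g}$ by giving $\lambda$ a degree $h>0$ and grading $\mathfrak g$ by a semisimple element $\varpi$ with integer $\operatorname{ad}$-eigenvalues. The principal gradation is the main example. We write $\langle x,y\rangle$ for the constant term in $\lambda$ of a nondegenerate invariant form. It pairs $\hat{\mathfrak g}_k$ with $\hat{\mathfrak g}_{-k}$.

Let $\mathcal N=\exp\hat{\mathfrak g}_{<0}$, and let $K$ be the field of fractions of the polynomial ring $\mathbb C[\mathcal N]$. Coordinates on $\hat{\mathfrak g}_{-k}$ have weight $k$. Each $x\in\hat{\mathfrak g}$ defines a derivation by
$$D_xg=-g\,(g^{-1}xg)_{<0},\qquad g\in\mathcal N. \tag{2.1}$$
If $x$ has degree $k$, then $D_x$ raises weights by $k$. Hence every $c\in K$ is killed by $\hat{\mathfrak g}_{\le -N}$ for some $N$.

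Let $\hat{\mathfrak g}_K$ be the space of Laurent series with coefficients in $K\otimes\mathfrak g$. We define $\mathbf dc\in\hat{\mathfrak g}_K$ by $\langle\mathbf dc,x\rangle=D_xc$, and we put $\nabla_x=D_x+\operatorname{ad}x$. Let $\Omega$ be the $K$-span of all the $\mathbf dc$.

**Proposition 2.1.** *One has $[D_x,D_y]=D_{[x,y]}$ and $\mathbf d(D_xc)=\nabla_x\mathbf dc$. Elements of $K$ are algebraically independent if and only if their differentials are $K$-linearly independent. Taking the part of positive degree maps $\Omega$ bijectively onto $\bigoplus_{k>0}K\otimes\hat{\mathfrak g}_k$.*

**Proof.** Put $\tilde x=g^{-1}xg$, and denote by a subscript $-$ the part of negative degree. Since $D_x\tilde y=[\tilde x_-,\tilde y]$,
$$[D_x,D_y]g=g\big([\tilde x_-,\tilde y_-]-[\tilde x_-,\tilde y]_--[\tilde x,\tilde y_-]_-\big)=-g[\tilde x,\tilde y]_-.$$
The second formula follows from $D_yD_xc=D_xD_yc-D_{[x,y]}c$. For $x\in\hat{\mathfrak g}_{<0}$ we have $D_xg=-xg$. These vector fields form a frame on $\mathcal N$, triangular with respect to the weights, which gives the last two assertions. $\square$

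### 2.2 The case of $\mathfrak{gl}_n$

Put $\lambda=z^n$, and identify $\widehat{\mathfrak{gl}}_n$ with the $\mathbb C((\lambda^{-1}))$-linear operators on $\mathcal L$. An operator has principal degree $k$ if it sends each $z^i$ to a multiple of $z^{i+k}$. The stabilizer of $\mathbb C[z]$ is $\mathfrak{gl}_n[\lambda]$, and we call $\mathfrak n$ its part of negative degree.

The subspaces $W=g\,\mathbb C[z]$, $g\in\mathcal N$, are the $\lambda$-invariant complements of $\mathcal L_{-1}$. Each contains a unique series $\psi=1+\sum_{l\ge1}\psi_lz^{-l}$, and $\mathcal H_+=\psi^{-1}W$ is a point of $\mathcal S_n$. The polynomial functions of $W$ therefore form the ring
$$P=\mathbb C[\mathcal S_n][\psi_1,\psi_2,\dots]\subset\mathbb C[\mathcal N].$$
The group $\Gamma=1+\mathcal L_{-1}$ acts by multiplication, and $\mathbb C[\mathcal S_n]=P^\Gamma$.

By (2.1), $D_x$ acts on $P$ as the motion $W\mapsto(1-\epsilon x)W$, so that $(D_x+x)W\subset W$. Write $D_j=D_{z^j}$. Then $(D_j+z^j)\psi=\psi H^{(j)}$, and $D_j$ restricts to $X_j$ on $\mathbb C[\mathcal S_n]$.

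## 3. The Local Fields of $\mathrm{KdV}^m_n$

We fix $m$ with $n\nmid m$, and put $d=\gcd(m,n)$ and $\partial=D_m$. Note that $n\ge2d$. Let $\mathfrak k$ and $\mathfrak m$ be the kernel and the image of $p=\operatorname{ad}z^m$. Then $\widehat{\mathfrak{gl}}_n=\mathfrak k\oplus\mathfrak m$ is an orthogonal sum, $p$ is bijective on $\mathfrak m$, and $\mathfrak k$ consists of the operators commuting with $z^d$.

### 3.1 The group $G$

The set
$$I=\{\kappa\in\mathfrak k:\ \kappa\mathcal L_{d-1}\subset\mathcal L_{-1},\ \ \kappa\mathcal L_0\subset\mathcal L_{-d-1}\}$$
is a two-sided ideal of the associative algebra $\mathfrak k_{\le0}$. Hence $G=\Gamma(1+I)$ is a subgroup of $\mathcal N$, with Lie algebra $\mathfrak u=\mathcal L_{-1}+I$.

An element of $\mathfrak k_{-k}$ has the form $\kappa z^a=\kappa_az^{a-k}$, with $\kappa_{a+d}=\kappa_a$. For $k\ge d$ it always lies in $\mathfrak u$. For $0<k<d$ it lies in $\mathfrak u$ exactly when $\kappa_0=\kappa_k=\kappa_{k+1}=\dots=\kappa_{d-1}$. It lies in $\mathfrak n$ exactly when $\kappa_0=\dots=\kappa_{k-1}=0$. Thus
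$$\mathfrak k_{<0}=\mathfrak u\oplus(\mathfrak k\cap\mathfrak n),\qquad \dim\mathfrak u_{-k}=\min(k,d). \tag{3.1}$$

**Definition 3.1.** The ring of *local fields* is $\mathcal C=P^G\subset\mathbb C[\mathcal S_n]$.

Since $G$ commutes with $z^d$, the ring $\mathcal C$ is stable under every $X_j$ with $d\mid j$, and in particular under $\partial$.

### 3.2 The Faà di Bruno basis

We set
$$F^{(a+id)}=(X_d+H^{(d)})^iH^{(a)},\qquad 0\le a<d,\quad i\ge0 .$$
The series $F^{(\alpha)}\in\mathcal H_+$ is monic of degree $\alpha$. So the formula $sz^\alpha=\psi F^{(\alpha)}$, $0\le\alpha<n$, defines an element $s=s(W)$ of $\mathcal N$ with $s\,\mathbb C[z]=W$.

**Proposition 3.2.** *For $k\in G$ one has $s(kW)=k\,s(W)$.*

**Proof.** Put $E_a=\psi H^{(a)}$ for $0\le a<d$. Since $\psi F^{(a+id)}=(D_d+z^d)^iE_a$, it suffices to prove $E_a(kW)=kE_a(W)$. This is clear for $k\in\Gamma$.

If $k\in1+I$, then $kE_0=E_0+O(z^{-d-1})$ and $kE_a=E_a+O(z^{-1})$. Therefore $kE_0$ is the series $\psi$ of $kW$, and
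$$(kE_0)^{-1}kE_a=z^a+O(z^{-1})$$
is its $a$-th current. $\square$

We now introduce the matrices
$$\mathcal V_j=s^{-1}D_js+s^{-1}z^js,\qquad \mathcal U=\mathcal V_m. \tag{3.2}$$
Thus $\mathcal V_j$ is the matrix of $X_j+H^{(j)}$ in the basis $F^{(0)},\dots,F^{(n-1)}$, and it is polynomial in $\lambda$. By Proposition 3.2, its coefficients lie in $\mathcal C$ when $d\mid j$.

**Theorem 3.3.** *Let $\rho=m(n-d)$.*

1. *$\mathcal C$ is the ring of differential polynomials in $\rho$ independent fields $u_1,\dots,u_\rho$, which can be chosen among the coefficients of $\mathcal U$. Their weights are the sums $i+k$ with $d<i\le n$ and $0\le k<m$.*
2. *$\mathbb C[\mathcal S_n]$ is the polynomial ring over $\mathcal C$ in the $H^a_l$ with $0<a<d$. The derivative of each of these variables is a polynomial over $\mathcal C$ in those of lower weight.*
3. *For $d\mid j$, the flow $X_j$ is a polynomial evolution equation in $u_1,\dots,u_\rho$, with zero-curvature representation*
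$$X_j\,\mathcal U-\partial\mathcal V_j+[\mathcal V_j,\mathcal U]=0 .$$

**Proof.** We linearize at $W=\mathbb C[z]$, where the tangent space is $T=\widehat{\mathfrak{gl}}_n/\mathfrak{gl}_n[\lambda]$. The map $c\mapsto\mathbf dc$ identifies the linear parts of elements of $P$ with $\lambda\,\mathfrak{gl}_n[\lambda]$. This space has dimension $\min(k,n)$ in degree $k$, and $\partial$ acts on it as $p$.

Let $V$ be its subspace orthogonal to $\mathfrak u$. By (3.1), $\dim V_k=\min(k,n)-\min(k,d)$. An element of $V\cap\mathfrak k$ has positive degree and is orthogonal to $\mathfrak u$ and to $\mathfrak n$. It is then orthogonal to $\mathfrak k_{<0}$, so it vanishes. Hence $p$ is injective on $V$, and $V$ is a free graded $\mathbb C[p]$-module. Its generators are counted by
$$(1-t^m)\sum_k\dim V_k\,t^k=(t^{d+1}+\dots+t^n)(1+t+\dots+t^{m-1}).$$

The linear parts of the coefficients of $\mathcal U$ lie in $V$, and we claim that they generate it. Let $\sigma:T\to\hat{\mathfrak g}_{<0}$ be the differential of $s$, so that $\sigma\xi$ represents $\xi$. Let $A$ be the operator induced by $-p$ on $T$. By (3.2), the linear part of $\partial^k\mathcal U$ takes on $\xi$ the value
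$$\sigma A^{k+1}\xi+p\,\sigma A^k\xi .$$
If all these values vanish, then $(-p)^k\sigma\xi=\sigma A^k\xi$ has negative degree for every $k$. This forces $\sigma\xi\in\mathfrak k_{<0}$, and by (3.1) $\xi$ is represented by an element of $\mathfrak u$. The claim follows. We choose coefficients $u_1,\dots,u_\rho$ whose linear parts form a $\mathbb C[p]$-basis of $V$.

Let $y_1,y_2,\dots$ be the coefficients of $\psi,H^{(1)},\dots,H^{(d-1)}$. On $\kappa\in\mathfrak u_{-k}$, the linear parts of those of weight $k$ take the values $\kappa_0$ and $\kappa_a-\kappa_0$, for $0<a<\min(k,d)$. These are coordinates on $\mathfrak u_{-k}$. So the linear parts of the $\partial^ku_l$ and the $y_i$ form a basis. Since $P$ is a positively graded polynomial ring, it is freely generated by these elements.

Choose homogeneous $\kappa^i\in\mathfrak u$ with $D_{\kappa^i}y_l=\delta_{il}$ whenever $y_l$ has weight at most that of $y_i$. If $y_i$ has the largest weight among the $y$'s occurring in $c\in P$, then
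$$D_{\kappa^i}c=\partial c/\partial y_i\ne0 .$$
Hence invariants contain no $y_i$, which proves 1.

The same observation applies to $\partial y_l$, because $D_{\kappa^i}\partial y_l=\partial D_{\kappa^i}y_l=0$ when $y_i$ has weight at least that of $y_l$. Setting $\psi=1$ gives 2. Finally, the operators $D_j+\mathcal V_j$ are conjugate by $s$ to the commuting operators $D_j+z^j$, which gives 3. $\square$

## 4. Examples

### 4.1 The $\mathrm{KdV}^2_4$ equations

Here $d=2$, and there are four fields, of weights $3,4,4,5$. Let $w$ be the column formed by the elements $1+O(z^{-1})$ and $z+O(z^{-1})$ of $W$, and expand
$$w=(1+S_1z^{-2}+\cdots)\,(1,z)^T$$
with $2\times2$ matrix coefficients. Comparing powers of $z$ gives $\lambda w=((\partial+z^2)^2+U)w$, with $U=-2\partial S_1$. We recognize the dressing of the matrix KdV hierarchy (see [11] for its DS description). For $t=t_6$ it yields
$$\partial_tS_1=-\tfrac18(\partial^2U+3U^2).$$

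The entries of $U$ are not all functions on $\mathcal S_4$. Put
$$\theta=\psi_1=(S_1)_{12},\qquad e=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad u=(1+\theta e)\,U\,(1-\theta e).$$
Then $(E_0,E_1)^T=(1+\theta e)w$ and $\partial\theta=-\frac12u_{12}$, so that
$$\lambda\binom{E_0}{E_1}=\Big((\partial+z^2+\tfrac12u_{12}e)^2+u\Big)\binom{E_0}{E_1}.$$
This relation determines $\mathcal U$, and shows that the entries of $u$ generate $\mathcal C$. Writing $\mathfrak D=\partial+\frac12u_{12}\operatorname{ad}e$, we obtain the first nontrivial local flow:
$$\partial_tu=\mathfrak D\big(\tfrac14\mathfrak D^2u+\tfrac34u^2\big)-\tfrac18\big(\partial^2u_{12}+3u_{12}\operatorname{tr}u\big)[e,u].$$
The usual KP field $H^1_1=(S_1)_{22}-(S_1)_{11}+\theta^2$ is the first of the potentials: $\partial H^1_1=\frac12(u_{11}-u_{22})$.

### 4.2 The coprime case

If $d=1$, then $G=\Gamma$ and $\mathcal C=\mathbb C[\mathcal S_n]$. For $\mathrm{KdV}^2_3$ the weights $2,3,3,4$ are those of the four fields of [1].

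We recall the generalized DS hierarchy from [6] and [8, §2]. Its Lax operator is $L=\partial+z^m+q$, with $q\in Q=\mathfrak{sl}_n[\lambda]\cap\hat{\mathfrak g}_{<m}$, taken modulo the gauge group $\exp\mathfrak n$. The gauge invariants are generated by the components of the canonical form of $q$, which lies in a graded complement of $p(\mathfrak n)$ in $Q$.

A dressing $Y\in\mathcal N$, unique up to a left factor in $\Gamma$, gives $YLY^{-1}=\partial+z^m+b$ with $b\in\mathcal L_{m-1}$. Up to gauge transformations and the sign of the times, the flows are $\partial_jq=[L,(Y^{-1}z^jY)_{\ge0}]$. The components of $b$ of positive degree are gauge invariant and do not evolve. Let $\mathcal B$ be the differential ring of gauge invariants with these components set to zero.

**Proposition 4.1.** *For coprime $m,n$, the substitution $q=\mathcal U-z^m$ is an isomorphism $\mathcal B\to\mathbb C[\mathcal S_n]$ which intertwines the flows.*

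**Proof.** The trace $\operatorname{tr}\mathcal U=\partial\log\det s$ is both polynomial in $\lambda$ and $O(\lambda^{-1})$, so it vanishes. Hence $q\in Q$. We may take $Y=\psi^{-1}s$, and then $b=H^{(m)}-z^m$ has negative degree. By (3.2), $\mathcal V_j\equiv(Y^{-1}z^jY)_{\ge0}$ modulo $\mathfrak n$. So the substitution is well defined and respects the flows.

Passing to the canonical form multiplies $s$ on the right by a matrix in $\exp\mathfrak n$ with homogeneous entries in $\mathcal C$. The proof of Theorem 3.3 applies unchanged to this new lift of $W$. Therefore the map is onto.

The canonical form has $\dim Q-\dim\mathfrak n=m(n-1)+\nu$ components, where $\nu$ counts the integers $0<k<m$ not divisible by $n$. For each such $k$, the component $b_k$ is a nonzero linear function of the fields of weight $m-k$, plus a differential polynomial in fields of lower weight. So $\mathcal B$ has $m(n-1)$ differential generators. Their images generate a ring with $m(n-1)$ independent fields, and are therefore independent. $\square$

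## 5. The Number of Fields and the Local Flows

We return to the setting of Section 2.1, with $\mathfrak g$ simple. Everything rests on the following fact.

**Proposition 5.1.** *If $c\in K$ is not constant, the elements $x\in\hat{\mathfrak g}$ with $D_xc=0$ have bounded degree. In particular, $D_xc\neq0$ for every nonzero homogeneous semisimple $x$ of positive degree.*

**Proof.** These elements form a Lie algebra $\mathfrak a$ containing $\lambda^{-N}\mathfrak g[[\lambda^{-1}]]$ for some $N>0$. By Burnside's theorem, there is $\ell$ such that $\operatorname{End}\mathfrak g$ is spanned by products of at least one and at most $\ell$ operators $\operatorname{ad}y$. Consequently
$$\lambda^{-i}Bx\in\mathfrak a\qquad\text{for all }x\in\mathfrak a,\ B\in\operatorname{End}\mathfrak g,\ i\ge\ell N .$$
Suppose that $x$ has degree $k$ in $\lambda$. Taking $B$ of rank one, we find a scalar series $\phi$ of degree $k$ such that $\lambda^{-i}\phi\,\mathfrak g\subset\mathfrak a$ for $i\ge \ell N$. Hence $\mathfrak a\supset\lambda^{k-\ell N}\mathfrak g[[\lambda^{-1}]]$. If $k$ were unbounded, we would have $\mathbf dc=0$.

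For the last assertion, suppose $x\in\mathfrak a$. Then $\mathfrak a$ contains all $(\operatorname{ad}x)^ky$, where $y\ne0$ is an element of $[x,\hat{\mathfrak g}]$ of sufficiently negative degree. These have unbounded degree. $\square$

Let $\xi,\eta\in\hat{\mathfrak g}$ be commuting homogeneous semisimple elements of degrees $m,j>0$, linearly independent over $\mathbb C$. We regard $D_\xi$ as the space derivative. As before, $\mathfrak k$ and $\mathfrak m$ are the kernel and image of $p=\operatorname{ad}\xi$. The numbers $\dim\mathfrak m_k$ have periods $m$ and $h$, so
$$\rho:=\sum_{k=1}^m\dim\mathfrak m_k=\frac mh\,\dim_{\mathbb C((\lambda^{-1}))}\mathfrak m .$$

**Theorem 5.2.** *Let $c\in K$ be any nonconstant element, and put $c_i=D_\eta^ic$.*

1. *The elements $c_0,\dots,c_{\rho-1}$ are differentially algebraically independent with respect to $D_\xi$. Any $\rho+1$ elements of $K$ are dependent.*
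2. *If $[\eta,\mathfrak k]=0$, the $D_\xi$-field $F$ generated by all the $c_i$ is finitely generated. Otherwise $F$ is contained in no finitely generated $D_\xi$-subfield of $K$.*

**Proof.** Put $\nabla=\nabla_\xi$. By Proposition 2.1, differential independence means independence of the differentials over the left Noetherian domain $K[\nabla]$.

*Step 1: the upper bound.* For $N\ge1$, let $\Omega_N\subset\Omega$ be the submodule orthogonal to $\mathfrak k_{\le-N}$. By Proposition 2.1, the leading terms of its elements of degree $k\ge N$ fill $K\otimes\mathfrak m_k$, and its elements of smaller degree form a finite-dimensional space.

On leading terms, $\nabla$ acts by the bijections $p:\mathfrak m_k\to\mathfrak m_{k+m}$. So $\Omega_N$ contains a free module of rank $\rho$ with finite codimension over $K$. It is therefore finitely generated, of rank $\rho$. Since $\Omega=\bigcup_N\Omega_N$, any $\rho+1$ elements of $K$ are dependent.

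*Step 2: proof of 2.* Suppose $[\eta,\mathfrak k]=0$. Then all the $\mathbf dc_i$ lie in one $\Omega_N$, so some $\mathbf dc_b$ belongs to the submodule generated by the preceding ones. Thus $c_b$ is algebraic over the $D_\xi$-field generated by $c_0,\dots,c_{b-1}$. Applying $D_\eta$ to its minimal equation shows that $c_0,\dots,c_b$ generate $F$.

Conversely, suppose that $F$ lies in a finitely generated $D_\xi$-field. Some $\mathfrak k_{\le-N}$ kills the generators and commutes with $D_\xi$, so it kills $F$. The annihilator of $F$ is stable under $\operatorname{ad}\eta$, which is bijective on $[\eta,\mathfrak k]$. If this space were nonzero, the annihilator would contain elements of unbounded degree, contrary to Proposition 5.1.

*Step 3: an invariant subspace.* On $\mathfrak m_K$ the operator $\nabla$ is invertible, with $\nabla^{-1}=\sum_{i\ge0}(-D_\xi)^ip^{-i-1}$. This makes $\mathfrak m_K$ a left vector space over the skew field $\mathcal D=K((\nabla^{-1}))$ of pseudodifferential operators. A homogeneous basis of $\mathfrak m_1\oplus\dots\oplus\mathfrak m_m$ identifies it with the space $\mathcal D^\rho$ of rows.

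In this description $\nabla_\eta$ acts by $x\mapsto D_\eta x+xA$. Here $A$ is the matrix of $\operatorname{ad}\eta$, with entries in $\mathcal D_0=\mathbb C((\nabla^{-1}))$.

Let $r$ be maximal such that $\mathbf dc_0,\dots,\mathbf dc_{r-1}$ are independent over $K[\nabla]$. Let $M$ be the $\mathcal D$-span of their $\mathfrak m$-components. It contains the $\mathfrak m$-component of $\mathbf dc_r$, so it is stable under $\nabla_\eta$ and contains that of $\mathbf dc$. Since $\dim M\le r$, it remains to prove $M=\mathcal D^\rho$.

*Step 4: the subspace is constant.* Write $\lambda=z^h$. Conjugation by $z^\varpi$ takes $\xi,\eta$ to $z^m\xi_0,z^j\eta_0$, with $\xi_0,\eta_0\in\mathfrak g$ commuting and semisimple. On each joint eigenspace where $p\ne0$, the operator $(\operatorname{ad}\eta)^m$ is thus a constant multiple of $p^j$. Hence $A$ is diagonalizable over $\mathbb C((\nabla^{-1/m}))$, with eigenvalues $\omega_a\nabla^\tau$, where $\tau=j/m$ and $\omega_a\in\mathbb C$.

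Extend scalars to $K((\nabla^{-1/m}))$, diagonalize $A$, and take the reduced row echelon basis of the extension of $M$. By stability, $\nabla_\eta$ multiplies the row with pivot $a$ on the left by $\omega_a\nabla^\tau$. Its entry $Z$ in column $b$ therefore satisfies
$$D_\eta Z+\omega_bZ\nabla^\tau=\omega_a\nabla^\tau Z .$$
If $\omega_a\ne\omega_b$, the leading order gives $Z=0$.

Let $\omega_a=\omega_b=\omega$, and suppose that $\zeta\nabla^k$ is the highest term of $Z$ with a nonconstant coefficient. Then
$$D_\eta\zeta\,\nabla^k+\dots=\omega\tau\,D_\xi\zeta\,\nabla^{k+\tau-1}+\cdots,$$
where the dots denote lower orders. Comparing orders, we see that $\zeta$ is killed by $D_\eta$, by $D_\xi$, or, if $j=m$, by $D_{\eta-\omega\xi}$. Each case contradicts Proposition 5.1. So the extension of $M$ has a basis with constant coefficients.

*Step 5: conclusion.* If $M\ne\mathcal D^\rho$, then $M\beta=0$ for a nonzero column $\beta$ with entries in $\mathbb C((\nabla^{-1/m}))$. Separating the exponents modulo $\mathbb Z$, we may take $\beta\in\mathcal D_0^\rho$.

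The coefficient of $\nabla^0$ in $x\beta$ is a nonzero functional of $x$ with constant coefficients, vanishing in sufficiently negative degrees. It equals $\langle x,y\rangle$ for some nonzero $y\in\mathfrak m$. Since $M$ is $\nabla$-stable, differentiating $\langle M,y\rangle=0$ gives $\langle M,p^ky\rangle=0$ for all $k\ge0$. So $c$ is killed by the elements $p^ky$, which have unbounded degree. This contradicts Proposition 5.1. $\square$

For the principal gradation, $K$ contains the differential polynomials of the modified DS hierarchy of $\mathfrak g$ [9], and hence those of the DS hierarchy. The theorem thus applies to any two of their homogeneous flows. For the central system we obtain the following.

**Corollary 5.3.** *Let $j\ne m$ and $n\nmid j$. Suppose that nonconstant rational functions $v_1,\dots,v_r$ on $\mathcal S_n$ satisfy a closed system*
$$X_jv_i=\Phi_i(v,\partial v,\partial^2v,\dots)$$
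*with rational $\Phi_i$. Then $d\mid j$ and $r\ge m(n-d)$. Conversely, if $d\mid j$, the fields of Theorem 3.3 satisfy such a system with $r=m(n-d)$.*

**Proof.** Multiplying $g\in\mathcal N$ by $(\det g)^{-1/n}\in\Gamma$ does not change the point of $\mathcal S_n$. So $\mathbb C[\mathcal S_n]$ embeds in the field $K$ of $\mathfrak{sl}_n$, compatibly with the flows.

Take $\xi=z^m$ and $\eta=z^j$. The centralizer of $z^d$ in $\widehat{\mathfrak{gl}}_n$ has dimension $nd$, which gives $\rho=m(n-d)$. Its centre is $\mathbb C((z^{-d}))$, so $[\eta,\mathfrak k]=0$ exactly when $d\mid j$. Now apply Theorem 5.2 to $c=v_1$, whose field $F$ lies in the $\partial$-field generated by the $v_i$. $\square$

## 6. On the Hamiltonian Aspects of $\mathrm{KdV}^m_n$

We resume the notation of Section 3. We put $\nabla=\nabla_{z^m}$, and normalize $\langle x,y\rangle$ as $d/n$ times the constant term of $\operatorname{tr}xy$. Let $f=\lambda^{-1}$; if $d=1$, we allow any nonzero $f=\alpha+\beta\lambda^{-1}$ with $\alpha,\beta\in\mathbb C$. Define
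$$(J_f)_{kl}=\sum_{i\ge0}(-1)^i\big\langle\nabla^{-i-1}f(\mathbf du_l)_{\mathfrak m},\,\mathbf du_k\big\rangle\,\partial^i. \tag{6.1}$$
The sum is finite, because $\nabla^{-1}$ lowers the degree.

Let $E$ be the $\mathbb C((z^{-d}))$-linear operator sending $z^a$ to $E_a$ for $0\le a<d$. Taking its $d\times d$ determinant, we put
$$\log\det E=\sum_{j>0,\ d\mid j}\varphi_jz^{-j},\qquad h_j=\partial\varphi_j .$$

**Theorem 6.1.** *$J_f$ is a Hamiltonian operator with coefficients in $\mathcal C$. The densities $h_j$ lie in $\mathcal C$ and are in involution. For $d\mid j$,*
$$X_ju=J_{\lambda^{-1}}\frac{\delta h_{j+n}}{\delta u}.$$
*If $d=1$, then $J_1$ and $J_{\lambda^{-1}}$ are compatible, and also $X_ju=J_1\,\delta h_j/\delta u$.*

For $d=1$, a bihamiltonian structure of the generalized DS hierarchy was constructed in [7]. The proof below covers all $d$, and reduces the Jacobi identity to the usual cocycle property of an affine algebra.

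**Proof.** For a series $v$ with coefficients in $P$, define a derivation of $P$ by $D_vc=\langle v,\mathbf dc\rangle$. Then $[D_x,D_v]=D_{\nabla_xv}$ for constant $x$.

Call $v$ *equivariant* if $\nabla_\kappa v=0$ for all $\kappa\in\mathfrak u$. Differentials of elements of $\mathcal C$ are equivariant. Equivariance is preserved by brackets, by multiplication by $f^{\pm1}$, by the projection on $\mathfrak m$, by $\nabla$, and by $\nabla^{-1}$ on $\mathfrak m$. It is also preserved by $D_v$ when $v$ is equivariant. The pairing of two equivariant series lies in $\mathcal C$, and so do the coefficients of (6.1).

We need two observations.

(a) *$D_{f\mathbf dc}=0$ on $P$, for every $c\in P$.* Indeed, $\mathbf dc$ is orthogonal to the stabilizer $s\,\mathfrak{gl}_n[\lambda]s^{-1}$ of $W$. It therefore lies in $\lambda$ times the stabilizer, and $f\mathbf dc$ lies in the stabilizer itself.

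(b) *If a $\mathfrak k$-valued series $w$ is orthogonal to $\mathfrak u$ and to $1$, then $fw$ is $\mathfrak u$-valued.* By (3.1), $w$ has degree less than $d$, so $\lambda^{-1}w$ has degree less than $d-n\le-d$. If $d=1$, then $w$ itself has negative degree.

For a finite sum $\gamma=\sum a_i\,\mathbf db_i$ with $a_i,b_i\in\mathcal C$, put
$$v_\gamma=\nabla^{-1}(f\gamma_{\mathfrak m}),\qquad k_\gamma=f\gamma_{\mathfrak k}.$$
Since $D_1=0$ for the identity operator $1$, observation (b) applies, and $k_\gamma$ is $\mathfrak u$-valued. By (a), $[\partial,D_{v_\gamma}]=-D_{k_\gamma}$, which vanishes on $\mathcal C$. So $D_{v_\gamma}$ is an evolutionary derivation of $\mathcal C$. It is zero if $\gamma=\nabla\gamma'$ for another such sum, since then $v_\gamma=f\gamma'-k_{\gamma'}$.

For $\gamma=\mathbf da$, write $v_a$, $k_a$ and $\delta_a=D_{v_a}$. Integration by parts gives $\delta_au=J_f\,\delta a/\delta u$. With $(x,y)=\langle x,f^{-1}y\rangle$, the associated bracket is
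$$\Big\{\int a,\int b\Big\}=\int\delta_ab=\int(v_a,\nabla v_b),$$
which is skew-symmetric.

To check the Jacobi identity, note that equivariance gives $[\nabla,\delta_a]v_b=-D_{k_a}v_b=[k_a,v_b]$. Hence, modulo $\partial\mathcal C$,
$$\delta_a(v_b,\nabla v_c)\equiv(v_b,\delta_a\nabla v_c)-(v_c,\delta_a\nabla v_b)-(k_a,[v_b,v_c]).$$
Since $v_b$ is $\mathfrak m$-valued, $(v_b,\delta_a\nabla v_c)=\langle v_b,\delta_a\mathbf dc\rangle$. Proposition 2.1 gives
$$\langle v_b,\delta_a\mathbf dc\rangle-\langle v_a,\delta_b\mathbf dc\rangle=\langle[v_a,v_b],\mathbf dc\rangle .$$
The cyclic sum is therefore
$$\sum_{\rm cyc}(f\mathbf dc-k_c,[v_a,v_b])=\sum_{\rm cyc}(\nabla v_c,[v_a,v_b])=\partial(v_c,[v_a,v_b])\in\partial\mathcal C .$$
So $J_f$ is Hamiltonian. It is linear in $f$, which gives compatibility for $d=1$.

By the proof of Proposition 3.2, $D_\kappa E=-\kappa E$ for $\kappa\in\mathfrak u$. Taking the trace, we find that $D_\kappa\varphi_j=-\langle z^j,\kappa\rangle$ is constant. Hence $h_j\in\mathcal C$, and (b) applies to $w=(\mathbf d\varphi_j)_{\mathfrak k}+z^j$. Now
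$$v_{h_j}=f(\mathbf d\varphi_j)_{\mathfrak m}=f\,\mathbf d\varphi_j-fw+fz^j,$$
so $\delta_{h_j}=D_{fz^j}$ on $\mathcal C$. This gives the formulas for $X_j$.

Finally, $\delta_{h_i}h_j=\partial(D_{fz^i}\varphi_j)$. The function $D_{fz^i}\varphi_j$ lies in $\mathcal C$, because $fz^i$ commutes with $\mathfrak u$. Thus the densities are in involution. $\square$

For $d>1$, observation (b) fails when $f=1$. We do not decide here whether a second local Hamiltonian structure exists in that case.
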